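\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title{Difference operators of Sklyanin type\\ via half-period shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Rains and Ruijsenaars proved that, for a non-torsion shift $\eta$, the
difference operators in Sklyanin's representation $\cD(\mu)$ of the Sklyanin
algebra are singled out by symmetry, pole and residue conditions on their
coefficients. We give a short proof of this theorem, for all $\mu\in\C^*$ and
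all non-torsion $\eta$. The operators are first split into eigenvectors of the
half-period shifts. Necessity of the conditions is then read off from a
two-term recurrence. Sufficiency comes down to the fact that an elliptic
function with at most one simple pole is constant. The proof also yields an
explicit basis of $\cD(\mu)$, made up of words in the generators.
\end{abstract}

\tableofcontents

\section{Introduction}

In his study of the Yang--Baxter equation, Sklyanin~\cite{Skl82,Skl83} was led
to the unital algebra $\cS_\eta$ on generators $S_0,\ldots,S_3$ with relations
\begin{equation}
[S_0,S_k]_-=iJ_{lm}(\eta)[S_l,S_m]_+,\qquad [S_k,S_l]_-=i[S_0,S_m]_+,
\end{equation}
one pair for each cyclic reordering $(k,l,m)$ of $(1,2,3)$. The numbers
$J_{lm}(\eta)$ depend on a parameter $\eta$ and on a lattice
$\Lambda=\Z+\tau\Z$, ${\rm Im}\,\tau>0$. We assume throughout that
\begin{equation}\label{eta}
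\eta\notin\Q\Lambda .
\end{equation}

Sklyanin also realized $\cS_\eta$ by analytic difference operators (A$\De$Os).
These are finite sums
\begin{equation}\label{A}
A=\sum_{j\in\Z}c_j(z)T^j,\qquad (TF)(z)=F(z+\eta),
\end{equation}
with meromorphic coefficients. Given $\mu\in\C^*$, fix $\nu\in\C$ with
$\mu=\exp(8\pi i\nu)$, and put
\begin{equation}\label{D}
D_t=f_t(z)T+f_t(-z)T^{-1},\qquad
f_t(z)=\frac{\theta_{t+1}(2z-2\nu)}{\theta_1(2z)},\qquad t=0,1,2,3,
\end{equation}
where $\theta_1,\ldots,\theta_4$ are the Jacobi theta functions. Sklyanin's
representation sends $S_t$ to $i^{\delta_{t2}}\theta_{t+1}(\eta)D_t$. The
prefactors are nonzero by~\eqref{eta}, so its image $\cD(\mu)$ is the span of
all words in $D_0,\ldots,D_3$, the empty word being~$1$. This description of
$\cD(\mu)$ is all that we use about $\cS_\eta$.

Which A$\De$Os lie in $\cD(\mu)$? The answer was found by Rains and
Ruijsenaars~\cite{RR13}. To state it, let
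\begin{equation}
\omega_0=0,\quad \omega_1=\tfrac12,\quad \omega_2=\tfrac{1+\tau}2,\quad
\omega_3=\tfrac\tau2,\qquad \mu_0=\mu_1=1,\quad \mu_2=\mu_3=\mu .
\end{equation}
The A$\De$O~\eqref{A} is said to be of \emph{Sklyanin type} when, for all
$j\in\Z$,
\begin{itemize}
\item[(i)] $c_j(z+1)=c_j(z)$ and $c_j(z+\tau)=\mu^jc_j(z)$;
\item[(ii)] $c_j(-z)=c_{-j}(z)$;
\item[(iii)] the poles of $c_j$ are simple and lie in $\Lambda/2+\Z\eta$;
\item[(iv)] the residues $r_j(t,\ell)$ of $c_j$ at $z=\omega_t-\ell\eta$ obey
\begin{equation}\label{res}
r_j(t,\ell)=-\mu_t^{\,j-\ell}\,r_{2\ell-j}(t,\ell),\qquad
\ell\in\Z,\quad t=0,1,2,3.
\end{equation}
\end{itemize}
Theorem~3.7 of~\cite{RR13} says that \emph{$\cD(\mu)$ is exactly the set of
A$\De$Os of Sklyanin type}. Our purpose is to prove this in a simpler way. We
obtain at the same time that the words
\begin{equation}\label{basis}
1,\qquad D_0^mD_t,\qquad D_0^mD_1D_0^nD_t,\qquad m,n\ge0,\quad t=0,1,2,3,
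\end{equation}
are a basis of $\cD(\mu)$.

The proof in~\cite{RR13} has two parts. In the first, four spaces of
meromorphic functions are introduced, and the local conditions on the
coefficients are shown to be equivalent to the invariance of these spaces
(Lemmas~3.1 and~3.2 and Appendix~A there). This is how products are
controlled. In the second, the possible coefficients of $T^k$ are identified
with a $4k$-dimensional space of theta quotients. Products are shown to fill
this space by computing the kernels of multiplication maps, separately for
$k=2$ and $k>2$ (Proposition~2.1 and Lemmas~3.3 and~3.4 there). The second
part is related to the description by Smith and Stafford~\cite{SS92} of a
twisted homogeneous coordinate ring as a quotient of $\cS_\eta$. Rains later
developed the theory much further, in the settings of noncommutative
surfaces~\cite{Rai16} and elliptic double affine Hecke algebras~\cite{Rai20}.
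For recent work on the operators that are quadratic in the generators,
see~\cite{MZ26}.

The proof below needs no auxiliary function spaces, no factorization into
theta functions and no dimension counts. Shifts by half-periods act on the
A$\De$Os of Sklyanin type, and the $D_t$ are eigenvectors. For an eigenvector,
the four families of relations~\eqref{res} become a single family without
multipliers, and one sees directly that left multiplication by $D_t$ preserves
it. Moreover, the leading coefficient of an eigenvector, divided by that of a
suitable word, is elliptic for the finer lattice $\Lambda/2$. It therefore has
at most $k$ poles instead of $4k$. All but one of them can be removed, one at
a time, with the words~\eqref{basis}, and what is left must be constant.

Several ingredients are borrowed. The induction that lowers the order by
matching leading coefficients is that of~\cite[Lemma~3.6]{RR13}. A similar
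induction appears in the residue construction of Hecke algebras by Ginzburg,
Kapranov and Vasserot~\cite{GKV97}. They also check by direct calculation that
their residue conditions survive multiplication (Theorem~1.4 there), and our
Lemma~\ref{closure} is a calculation of this kind. The action of the Klein
four-group on $\cS_\eta$ is well known; it is the starting point of Chirvasitu
and Smith~\cite{CS19}, in whose work the curve $\C/(\Lambda/2)$ also occurs.
What we add is the use of this action to prove the characterization, and the
choice of the words~\eqref{basis}. We know of no earlier source for either.

Section~2 sets up the half-period shifts. Section~3 contains the whole proof,
in three lemmas leading to Theorem~\ref{main}. Section~4 is a supplement, in
which we recover the finer result of~\cite{RR13} on words of a fixed length.


\section{Preliminaries}

Writing $q^x=\exp(\pi i\tau x)$, we use the theta functions
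\begin{equation}
\theta_1(z)=2\sum_{n\ge0}(-1)^nq^{(n+1/2)^2}\sin\big((2n+1)\pi z\big),\qquad
\theta_3(z)=\sum_{n\in\Z}q^{n^2}e^{2\pi inz},
\end{equation}
together with $\theta_2(z)=\theta_1(z+1/2)$ and $\theta_4(z)=\theta_3(z+1/2)$.
Only two of their standard properties~\cite[Ch.~21]{WW27} enter the proof of
the theorem. First, $\theta_{t+1}$ is entire, with simple zeros at the points
of $\omega_t+\Lambda$ and no other zeros. Second,
\begin{equation}\label{quasi}
\begin{split}
\theta_{t+1}(z+1)&=-\ve_t(1/2)\,\theta_{t+1}(z),\\
\theta_{t+1}(z+\tau)&=-\ve_t(\tau/2)\,e^{-\pi i(2z+\tau)}\,\theta_{t+1}(z),
\end{split}
\end{equation}
where the signs are as follows:
\begin{equation}
\begin{array}{c|rrrr}
t&0&1&2&3\\ \hline
\ve_t(1/2)&1&1&-1&-1\\
\ve_t(\tau/2)&1&-1&-1&1
\end{array}
\end{equation}
We extend each $\ve_t$ to a homomorphism $\Lambda/2\to\{\pm1\}$. Then
$\ve_0,\ldots,\ve_3$ are the four characters of the group
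$G=(\Lambda/2)/\Lambda$, whose elements are represented by
$\omega_0,\ldots,\omega_3$.

Define one more homomorphism $\chi\colon\Lambda/2\to\C^*$ by
$\chi(m/2+n\tau/2)=\exp(4\pi in\nu)$. Thus
\begin{equation}\label{chi}
\chi(1)=1,\qquad\chi(\tau)=\mu,\qquad\chi(\omega_t)^2=\mu_t .
\end{equation}
For $\omega\in\Lambda/2$, the \emph{shift} of the A$\De$O~\eqref{A} by $\omega$ is
\begin{equation}
A^\omega=\sum_j\chi(\omega)^{-j}c_j(z+\omega)T^j .
\end{equation}
Evidently $(AB)^\omega=A^\omega B^\omega$ and
$(A^\omega)^{\omega'}=A^{\omega+\omega'}$. Condition~(i) says that $A^\omega=A$ for
$\omega\in\Lambda$, so $G$ acts on the algebra of A$\De$Os satisfying~(i).

Let $\ve$ be a character of $G$. We say that $A$ \emph{has character} $\ve$ if
$A^\omega=\ve(\omega)A$ for all $\omega\in\Lambda/2$, that is, if
\begin{equation}\label{char}
c_j(z+\omega)=\ve(\omega)\chi(\omega)^jc_j(z),\qquad j\in\Z,\quad\omega\in\Lambda/2.
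\end{equation}
Characters multiply when A$\De$Os are multiplied. By~\eqref{quasi} we have
$f_t(z+\omega)=\ve_t(\omega)\chi(\omega)f_t(z)$, and hence $D_t$ has character
$\ve_t$.

We say that $A$ has \emph{order at most} $k$ if $c_j=0$ for $|j|>k$. For such
an operator, \eqref{res} implies that
\begin{equation}\label{range}
r_j(t,\ell)\ne0\quad\Longrightarrow\quad
j\text{ and }2\ell-j\text{ are distinct elements of }[-k,k].
\end{equation}

Two comments connect our conventions with those of~\cite{RR13}. The definition
of Sklyanin type in Section~3 of that paper lists some conditions besides
(i)--(iv), but they are consequences of these. Its symmetries about the points
$\omega_t$ follow from (i) and (ii), and the vanishing of $r_j(t,\ell)$ for
$\ell=j$, for $|2\ell-j|>k$ and for $|\ell|\ge k$ follows from~\eqref{range}.
Also, A$\De$Os are regarded there as maps on even meromorphic functions. This
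makes no difference. For $z\notin\Z\eta/2$ the numbers $(z+j\eta)^2$ are
distinct, so the action on even polynomials already determines all
coefficients.


\section{A$\De$Os of Sklyanin type}

We first show that the half-period $\omega_0=0$ is the only one that needs
attention. Abbreviate $r_j(0,\ell)$ to $r_j(\ell)$. For $t=0$, the
relations~\eqref{res} read
\begin{equation}\label{res0}
r_j(\ell)=-r_{2\ell-j}(\ell),\qquad j,\ell\in\Z .
\end{equation}
Let $\cT_\ve$ be the vector space of A$\De$Os that have character $\ve$ and
satisfy (ii), (iii) and~\eqref{res0}.

\begin{lemma}\label{split}
The space of A$\De$Os of Sklyanin type is the direct sum of the four spaces
$\cT_\ve$.
\end{lemma}

\begin{proof}
Let $A$ satisfy (i)--(iii). Then so does every $A^\omega$. This is clear for (i)
and (iii). As for (ii), replacing $z$ by $-z$ in the coefficient of $T^j$ in
$A^\omega$ gives $\chi(\omega)^{-j}c_{-j}(z-\omega)$, which is the coefficient of
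$T^{-j}$ in $A^{-\omega}=A^\omega$.

The coefficient of $T^j$ in $A^{\omega_t}$ has residue
$\chi(\omega_t)^{-j}r_j(t,\ell)$ at $z=-\ell\eta$. By~\eqref{chi}, therefore,
$A$ satisfies (iv) if and only if all four shifts $A^{\omega_t}$
satisfy~\eqref{res0}. It follows that the space of A$\De$Os of Sklyanin type
is stable under $G$, and so is the direct sum of its four eigenspaces. The
shifts of an eigenvector $A$ are $\pm A$, so these eigenspaces are the
$\cT_\ve$.
\end{proof}

The next lemma gives the necessity of the conditions.

\begin{lemma}\label{closure}
If $A\in\cT_\ve$, then $D_tA\in\cT_{\ve_t\ve}$ for $t=0,1,2,3$.
\end{lemma}

\begin{proof}
The operator $D_tA$ has character $\ve_t\ve$, and its coefficients are
\begin{equation}
b_j(z)=f_t(z)c_{j-1}(z+\eta)+f_t(-z)c_{j+1}(z-\eta).
\end{equation}
They satisfy (ii) and have no poles outside $\Lambda/2+\Z\eta$.
By~\eqref{char}, it remains only to examine the points $z=-\ell\eta$.

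If $\ell\ne0$, then $f_t(\pm z)$ is regular at $z=-\ell\eta$ by~\eqref{eta}. So
$b_j$ has at most a simple pole there, with residue
\begin{equation}
f_t(-\ell\eta)\,r_{j-1}(\ell-1)+f_t(\ell\eta)\,r_{j+1}(\ell+1).
\end{equation}
By~\eqref{res0}, each of the two terms changes sign under $j\mapsto2\ell-j$,
as required.

Near $z=0$ we have $f_t(\pm z)=\pm\rho/z+O(1)$ for some $\rho\in\C$, whence
\begin{equation}
b_j(z)=\rho\,\big(r_{j-1}(-1)-r_{j+1}(1)\big)z^{-2}+O(z^{-1}).
\end{equation}
Using first (ii) and then~\eqref{res0}, we get
$r_{j-1}(-1)=-r_{1-j}(1)=r_{j+1}(1)$. So this pole too is at most simple.
Finally, $b_j(-z)=b_{-j}(z)$ shows that $b_j$ and $b_{-j}$ have opposite
residues at $0$, which is~\eqref{res0} for $\ell=0$.
\end{proof}

We turn to sufficiency. Fix a character $\ve$ and an integer $k\ge1$, and
determine $s$ and $t$ by $\ve=\ve_t=\ve_1\ve_s$. The words in~\eqref{basis}
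of length $k$ and character $\ve$ are
\begin{equation}\label{W}
W=D_0^{k-1}D_t,\qquad W_m=D_0^mD_1D_0^{k-2-m}D_s,\quad 0\le m\le k-2 .
\end{equation}
Note that $W_m$ differs from $W$ in just two letters.

\begin{lemma}\label{reduce}
Let $A\in\cT_\ve$ have order at most $k$. If $k=0$, then $A$ is a constant. If
$k\ge1$, then exactly one linear combination of the words~\eqref{W} has the
same coefficient of $T^k$ as $A$.
\end{lemma}

\begin{proof}
By~\eqref{range}, $r_k(\ell)$ vanishes unless $0\le\ell\le k-1$. Together with
(iii) and~\eqref{char}, this shows that
\begin{equation}
N(z)=c_k(z)\prod_{\ell=0}^{k-1}\theta_1(2z+2\ell\eta)
\end{equation}
is entire. For $k=0$ it follows that $c_0$ is an entire elliptic function,
hence a constant.

Let $k\ge1$. The coefficient of $T^k$ in a word $D_{t_0}\cdots D_{t_{k-1}}$ is
$\prod_{\ell=0}^{k-1}f_{t_\ell}(z+\ell\eta)$. Divide the coefficients of $T^k$
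in $A$ and in $W_m$ by the one in $W$. With $x_\ell=2(z+\ell\eta-\nu)$, the
quotients are
\begin{equation}
\varphi(z)=\frac{N(z)}{\theta_1(x_0)\cdots\theta_1(x_{k-2})\,\theta_{t+1}(x_{k-1})},
\qquad
\varphi_m(z)=\frac{\theta_2(x_m)\,\theta_{s+1}(x_{k-1})}{\theta_1(x_m)\,\theta_{t+1}(x_{k-1})}.
\end{equation}
Since $A$, $W$ and $W_m$ have the same character, these functions are elliptic
for the lattice $\Lambda/2$. Modulo this lattice, the factors in the
denominator of $\varphi$ have one simple zero each, at
\begin{equation}
p_\ell=\nu-\ell\eta\quad(0\le\ell\le k-2),\qquad p=\nu-(k-1)\eta+\omega_t/2 .
\end{equation}
By~\eqref{eta}, these $k$ points are pairwise incongruent. So $\varphi$ has at
most simple poles at them, and no other poles.

The function $\varphi_m$ has at most simple poles at $p_m$ and $p$, and no
other poles. Its pole at $p_m$ is really present, because its numerator there
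equals $\theta_2(0)\,\theta_{s+1}(2(k-1-m)\eta)$, which is nonzero
by~\eqref{eta}. Hence there are unique numbers $a_m$ such that
\begin{equation}
\varphi-\sum_{m=0}^{k-2}a_m\varphi_m
\end{equation}
is regular at $p_0,\ldots,p_{k-2}$. This elliptic function has at most one
simple pole per period cell, so it is a constant $a$. Thus
$aW+\sum_ma_mW_m$ is the required combination, and it is the only one.
\end{proof}

\begin{theorem}\label{main}
Let $\eta\notin\Q\Lambda$ and $\mu\in\C^*$. Then $\cD(\mu)$ coincides with the
space of A$\De$Os of Sklyanin type, and the words~\eqref{basis} are a basis
of it.
\end{theorem}

\begin{proof}
Since $1\in\cT_{\ve_0}$, Lemma~\ref{closure} shows that every word of
character $\ve$ lies in $\cT_\ve$. By Lemma~\ref{split}, all elements of
$\cD(\mu)$ are therefore of Sklyanin type.

Conversely, let $A\in\cT_\ve$ have order at most $k$, where $k\ge1$. Subtract
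the combination provided by Lemma~\ref{reduce}. The difference lies in
$\cT_\ve$ and has no term in $T^k$. By (ii) it has no term in $T^{-k}$ either,
so its order is at most $k-1$. Repeating this, we reach an element of
$\cT_\ve$ of order $0$, which is a constant by the same lemma. In view of
Lemma~\ref{split}, the words~\eqref{basis} thus span all A$\De$Os of Sklyanin
type.

Finally, a nontrivial linear relation among these words would give one among
words of a single character. The greatest length $k$ occurring in it would be
positive, and the coefficient of $T^k$ would contradict the uniqueness in
Lemma~\ref{reduce} for $A=0$.
\end{proof}

The proof is an algorithm for expanding a given A$\De$O in the basis: at each
step, $a_m$ is the quotient of the residues of $\varphi$ and $\varphi_m$ at
$p_m$.


\section{A$\De$Os of fixed degree}

Let $\cV_k(\mu)$ be the span of the words of length exactly $k$. Rains and
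Ruijsenaars also determine these subspaces~\cite[Lemmas~3.5 and~3.6]{RR13}. To
do the same, we need to know that $1\in\cV_2(\mu)$. This is a consequence of
Sklyanin's evaluation of the Casimir elements~\cite{Skl83}. For completeness
we include the calculation, along the lines of~\cite[Appendix~B]{RR13}.

Write $\theta_a(u\pm v)=\theta_a(u+v)\theta_a(u-v)$. Jacobi's fundamental
formula for products of four theta functions~\cite[\S21.22]{WW27}, taken at
the arguments $x$, $y$, $\gamma+\eta$, $\gamma-\eta$, states that
\begin{equation}\label{Jac}
\sum_{t=0}^3(-1)^t\theta_{t+1}(\gamma\pm\eta)\theta_{t+1}(x)\theta_{t+1}(y)
=2\,\theta_1\Big(\frac{x+y}2\pm\gamma\Big)\theta_1\Big(\frac{x-y}2\pm\eta\Big).
\end{equation}

\begin{lemma}\label{casimir}
For every $\gamma\in\C$,
\begin{equation}\label{cas}
\sum_{t=0}^3(-1)^t\theta_{t+1}(\gamma\pm\eta)D_t^2=-4\,\theta_1(2\nu+\eta\pm\gamma).
\end{equation}
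In particular, $1\in\cV_2(\mu)$.
\end{lemma}

\begin{proof}
Denote the function~\eqref{Jac} by $Q(x,y)$. The coefficient of $T^2$ on the
left of~\eqref{cas} contains the factor $Q(2z-2\nu,2z+2\eta-2\nu)=0$. By (ii),
the coefficient of $T^{-2}$ vanishes as well. The remaining term is
$g(z)+g(-z)$, where
\begin{equation}
g(z)=\frac{Q(2z-2\nu,-2z-2\eta-2\nu)}{\theta_1(2z)\,\theta_1(-2z-2\eta)}
=-2\,\theta_1(2\nu+\eta\pm\gamma).
\end{equation}
This proves~\eqref{cas}, whose right-hand side is nonzero for generic $\gamma$.
\end{proof}

\begin{corollary}
Let $\eta\notin\Q\Lambda$ and $k\ge0$. Then $\cV_k(\mu)$ consists of the
A$\De$Os of Sklyanin type that involve only the powers
$T^k,T^{k-2},\ldots,T^{-k}$. Its dimension is $(k+1)^2$.
\end{corollary}

\begin{proof}
Words of length $k$ are of Sklyanin type and involve only these powers.
Conversely, if $A$ has both properties, then so do its components in the
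spaces $\cT_\ve$. The reduction in the proof of Theorem~\ref{main} then lowers
the order in steps of two, and expresses $A$ through the words~\eqref{basis}
of lengths $k,k-2,\ldots$. These all belong to $\cV_k(\mu)$, since
$1\in\cV_2(\mu)$. The list~\eqref{basis} has one word of length $0$, and
$4n=(n+1)^2-(n-1)^2$ words of each length $n\ge1$, which gives the dimension.
\end{proof}

For $k=1$, the corollary says that $D_0,\ldots,D_3$ span the space of all
operators $f(z)T+f(-z)T^{-1}$ such that $f(z+1)=f(z)$, $f(z+\tau)=\mu f(z)$ and
$\theta_1(2z)f(z)$ is entire. (Their only residues have $\ell=0$, and for these
(iv) follows from (i) and (ii).) They are the generators used in most
of~\cite{RR13}. Lemma~\ref{casimir} also shows that Theorem~\ref{main} remains
true when the empty word is left out of the definition of $\cD(\mu)$.


\begin{thebibliography}{99}

\bibitem{CS19}
A.~Chirvasitu and S.~P.~Smith, \emph{Exotic elliptic algebras},
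Trans. Amer. Math. Soc. \textbf{371} (2019), 279--333; arXiv:1502.01744.

\bibitem{GKV97}
V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Residue construction of Hecke
algebras}, Adv. Math. \textbf{128} (1997), 1--19; arXiv:alg-geom/9512017.

\bibitem{MZ26}
A.~Mostovskii and A.~Zotov, \emph{Representations of Sklyanin-type algebras,
the elliptic modular triple and the one-body quantum Ruijsenaars--van Diejen
model}, arXiv:2611.39174.

\bibitem{Rai16}
E.~M.~Rains, \emph{The noncommutative geometry of elliptic difference
equations}, arXiv:1607.08876.

\bibitem{Rai20}
E.~M.~Rains, \emph{Elliptic double affine Hecke algebras},
SIGMA \textbf{16} (2020), 111; arXiv:1709.02989.

\bibitem{RR13}
E.~Rains and S.~Ruijsenaars, \emph{Difference operators of Sklyanin and van
Diejen type}, Comm. Math. Phys. \textbf{320} (2013), 851--889; arXiv:1203.0042.

\bibitem{Skl82}
E.~K.~Sklyanin, \emph{Some algebraic structures connected with the
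Yang--Baxter equation}, Funct. Anal. Appl. \textbf{16} (1982), 263--270.

\bibitem{Skl83}
E.~K.~Sklyanin, \emph{Some algebraic structures connected with the
Yang--Baxter equation. Representations of quantum algebras},
Funct. Anal. Appl. \textbf{17} (1983), 273--284.

\bibitem{SS92}
S.~P.~Smith and J.~T.~Stafford, \emph{Regularity of the four dimensional
Sklyanin algebra}, Compositio Math. \textbf{83} (1992), 259--289.

\bibitem{WW27}
E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed.,
Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
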